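# A short proof of the convexity of Fourier mean bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langharst, Manui and Zvavitch proved that the Fourier $p$th mean body of a convex body is convex for $0<p\le1$. Their proof uses Fourier transforms of distributions and the convexity theorems of Ball, Busemann and Berck. We give a short proof that uses none of these and treats all $p\in(0,1]$ at once. It rests on an inequality between the measures of three slabs, which follows from the unimodality of a single log-concave function of one variable. We also give a short proof that the range of $p$ is sharp.

## 1. Introduction

Let $K\subset\mathbb R^n$ be a convex body with volume $|K|$, and let $\widehat{\chi_K}(\xi)=\int_K e^{-i\langle x,\xi\rangle}dx$. For $p>0$, the *Fourier $p$th mean body* $F_pK$ is the star-shaped set with radial function

$$
\rho_{F_pK}(\theta)=\left(\frac{p}{|K|}\int_0^\infty|\widehat{\chi_K}(r\theta)|^2\,r^{p-1}\,dr\right)^{1/p},\qquad\theta\in\mathbb S^{n-1}.
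$$

These sets were introduced by Langharst, Manui and Zvavitch [9], whose main convexity theorem is the following.

**Theorem** ([9, Theorem 9]). *Let $n\ge1$, let $K\subset\mathbb R^n$ be a convex body, and let $0<p\le1$. Then $F_pK$ is an origin-symmetric convex body.*

### Previous work

The only earlier proof I know is the one in [9]. It first shows, in the sense of tempered distributions, that $\rho_{F_pK}^p$ is a multiple of the Fourier transform of $\rho_{R_{n-p}K}^{n-p}$. Here $R_{n-p}K$ is the radial mean body of Gardner and Zhang [6], which is convex by a theorem of Ball [1]. The proof then splits into two cases.

* For $p<1$, the Fourier formula for the cosine transform [7] identifies $F_pK$ with a dilate of the polar $L^{-p}$ centroid body of $R_{n-p}K$. This body is convex by Berck's theorem [2].
* For $p=1$, the Fourier formula for intersection bodies identifies $F_1K$ with a dilate of the intersection body of $R_{n-1}K$. This body is convex by Busemann's theorem [3], as Gardner and Giannopoulos [5] had observed.

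For symmetric $K$, a second argument in [9] applies the theorems of Berck and Busemann to $K\times(-K)$.

Short proofs of the theorems of Ball and Busemann were given by Cordero-Erausquin, Fradelizi, Paouris and Pivovarov [4]. For $p<1$, however, both arguments in [9] need Berck's theorem, whose proof passes through a Brunn-type theorem for moments and a second-derivative computation.

### What is new

The contribution of this note is the proof, and in particular the three-slab inequality of Section 2, which to my knowledge is new. That inequality does not involve $p$. The Theorem follows by integrating it against an explicit weight and applying Jensen's inequality.

Sections 2 and 3 contain the entire argument. It needs no auxiliary bodies, no distributions, no second derivatives, no smoothing of $K$, and no separate case $p=1$. The theorems of Berck and Busemann are not used; they follow from the same inequality (Section 5).

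The idea of exploiting the concavity of a one-sided moment, in a direction in which it is stationary, appears in infinitesimal form in Berck's work [2] and in Langharst's extension of Ball's theorem [8]. Here a different moment gives the triangle inequality directly.

Apart from textbook analysis, we use only the following standard form of the Brunn–Minkowski inequality.

**Prékopa's theorem** [10]. *If $F:\mathbb R^m\times\mathbb R^n\to[0,\infty)$ is log-concave and $G(x)=\int F(x,z)\,dz$ is finite for every $x$, then $G$ is log-concave.*

## 2. The three-slab inequality

Write $a_+=\max(a,0)$.

**Lemma.** *Let $Z$ be an integrable random vector in $\mathbb R^n$ with an even log-concave density. Let $u,v\in\mathbb R^n$ be linearly independent, and put $X=\langle Z,u\rangle$ and $Y=\langle Z,v\rangle$. Then there are $\lambda,\mu>0$ with $\lambda+\mu=1$ such that*

$$
\mathbb P(|X+Y|\le t)\ \ge\ \lambda\,\mathbb P(|X|\le\lambda t)+\mu\,\mathbb P(|Y|\le\mu t)\qquad\text{for all }t>0. \tag{1}
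$$

*Proof.* An even log-concave density is positive near the origin, so the events $\{0<X<-Y\}$ and $\{0<-Y<X\}$ have positive probability. Choose $\lambda,\mu>0$ with $\lambda+\mu=1$ and

$$
\lambda\,\mathbb P(0<X<-Y)=\mu\,\mathbb P(0<-Y<X).
$$

Define

$$
H(t)=\mathbb E\big[\min(X-\lambda t,\ \mu t-Y)_+\big],\qquad t\in\mathbb R .
$$

The minimum is a concave function of $(t,Z)$, and the positive part of a concave function is log-concave. By Prékopa's theorem, $H$ is log-concave.

The integrand is $1$-Lipschitz in $t$. At any fixed $t$ it is differentiable unless $Z$ lies on one of three hyperplanes. We may therefore differentiate under the expectation, and we get

$$
H'(0)=-\lambda\,\mathbb P(0<X<-Y)+\mu\,\mathbb P(0<-Y<X)=0.
$$

Since $H(0)>0$ and $H$ is log-concave, $H$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Hence $H(t)+H(-t)$ is nonincreasing for $t\ge0$.

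For real $a,b$ we have

$$
\min(a,-b)_++\min(-a,b)_+=a_++b_+-(a+b)_+ ,
$$

because both sides equal $\min(|a|,|b|)$ if $ab<0$ and vanish otherwise. Put $a=X-\lambda t$ and $b=Y-\mu t$, and take expectations. Since $(X,Y)$ and $(-X,-Y)$ have the same law,

$$
H(t)+H(-t)=\mathbb E(X-\lambda t)_++\mathbb E(Y-\mu t)_+-\mathbb E(X+Y-t)_+ .
$$

The derivative of this function at $t>0$ is nonpositive, which says that

$$
\mathbb P(X+Y>t)\le\lambda\,\mathbb P(X>\lambda t)+\mu\,\mathbb P(Y>\mu t).
$$

Multiply by $2$ and subtract from $1=\lambda+\mu$. By symmetry, the result is (1). ∎

## 3. Proof of the Theorem

Let $U,U'$ be independent and uniformly distributed on $K$, and let $Z=U-U'$. Then $Z$ is bounded. Its density $|K|^{-2}\chi_K*\chi_{-K}$ is even, and it is log-concave by Prékopa's theorem. Its characteristic function is

$$
\varphi(\xi)=\mathbb E\cos\langle Z,\xi\rangle=|K|^{-2}\,|\widehat{\chi_K}(\xi)|^2\in[0,1].
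$$

Set $N(0)=0$ and, for $\xi\ne0$,

$$
\Phi(\xi)=\int_0^\infty\varphi(r\xi)\,r^{p-1}dr,\qquad N(\xi)=\Phi(\xi)^{-1/p}.
$$

Then $N(s\xi)=|s|N(\xi)$ for real $s$, and $F_pK=\{N\le(p|K|)^{1/p}\}$. So we must show that $N$ is a norm.

**$N$ is finite and positive away from $0$.** Let $\xi\ne0$. We have $\Phi(\xi)>0$ because $\varphi$ is continuous and $\varphi(0)=1$. The variable $\langle U,\xi\rangle$ has a bounded, hence square-integrable, density, and $r\mapsto\varphi(r\xi)$ is the squared modulus of the Fourier transform of that density. By Plancherel's theorem,

$$
\Phi(\xi)\le\frac1p+\int_1^\infty\varphi(r\xi)\,dr<\infty .
$$

**The triangle inequality.** For linearly dependent $u,v$ it follows from homogeneity. Let $u,v$ be linearly independent, and take $X,Y,\lambda,\mu$ as in the Lemma. For $\varepsilon>0$, the Gamma integral gives

$$
k(x):=\int_0^\infty\cos(rx)\,e^{-\varepsilon r}r^{p-1}dr
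=\operatorname{Re}\frac{\Gamma(p)}{(\varepsilon-ix)^{p}}
=\Gamma(p)\,\frac{\cos\big(p\arctan(x/\varepsilon)\big)}{(\varepsilon^2+x^2)^{p/2}} .
$$

Because $p\le1$, the last numerator is positive and decreasing on $[0,\infty)$. So the even function $k$ decreases to $0$ on $[0,\infty)$, and

$$
k(x)=\int_0^\infty\mathbf 1_{\{|x|\le t\}}\,|k'(t)|\,dt .
$$

Integrating (1) against $|k'(t)|\,dt$ therefore gives

$$
\mathbb E\,k(X+Y)\ \ge\ \lambda\,\mathbb E\,k(X/\lambda)+\mu\,\mathbb E\,k(Y/\mu). \tag{2}
$$

By Fubini's theorem, for every $\xi\neq0$,

$$
\mathbb E\,k(\langle Z,\xi\rangle)=\int_0^\infty\varphi(r\xi)\,e^{-\varepsilon r}r^{p-1}dr .
$$

Since $\varphi\ge0$, this increases to $N(\xi)^{-p}$ as $\varepsilon\downarrow0$. Pass to the limit in (2) and use the convexity of $s\mapsto s^{-p}$:

$$
N(u+v)^{-p}\ \ge\ \lambda\left(\frac{N(u)}\lambda\right)^{-p}+\mu\left(\frac{N(v)}\mu\right)^{-p}\ \ge\ \big(N(u)+N(v)\big)^{-p}. \tag{3}
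$$

Thus $N(u+v)\le N(u)+N(v)$, and the Theorem is proved. ∎

## 4. Sharpness of the range

The next result is also due to Langharst, Manui and Zvavitch [9, Theorems 8 and 11]. For $1<p<2$, they compute the radial function in closed form and expand the curvature of the boundary near a coordinate axis. It is enough to observe that the radial function is not Lipschitz there.

**Proposition.** *Let $n\ge2$ and $K=[-1,1]^n$. Then $F_pK$ is not convex for $1<p<2$, and it is unbounded for $p\ge2$.*

*Proof.* Define $\varphi,\Phi,N$ as in Section 3. Here $\varphi(\xi)=\prod_j(\sin\xi_j/\xi_j)^2$, so

$$
\Phi(e_1)=\int_0^\infty r^{p-3}\sin^2r\,dr .
$$

For $p\ge2$ this is infinite, so $F_pK$ is unbounded.

Let $1<p<2$. Then $0<\Phi(e_1+te_2)\le\Phi(e_1)<\infty$ for all real $t$. If $F_pK$ were convex, $t\mapsto N(e_1+te_2)$ would be a finite, positive, convex function. Its $(-p)$th power $\Phi(e_1+te_2)$ would then be Lipschitz near $t=0$. But for every integer $m\ge1$,

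$$
\begin{aligned}
\Phi(e_1)-\Phi\Big(e_1+\frac{e_2}m\Big)
&=\int_0^\infty\left(1-\frac{\sin^2(r/m)}{(r/m)^2}\right)r^{p-3}\sin^2r\,dr\\
&\ge\frac12\int_{\pi m}^{2\pi m}r^{p-3}\sin^2r\,dr\ \ge\ \frac18\,(2\pi m)^{p-2}.
\end{aligned}
$$

Since $p>1$, this is not $O(1/m)$. ∎

## 5. Remarks

**Brunn's theorem suffices.** In the setting of Section 3, $|K|^2H(t)$ is the volume of the slice at height $t$ of the convex body

$$
\Big\{(x,y,s,t)\in K\times K\times\mathbb R^2:\ 0\le s\le\min\big(\langle x-y,u\rangle-\lambda t,\ \mu t-\langle x-y,v\rangle\big)\Big\}.
$$

Also, the density of $U-U'$ is plainly positive near the origin. So Prékopa's theorem can be replaced by Brunn's classical theorem, by which the volumes of parallel slices of a convex body form a log-concave function.

**Log-concave functions.** The Theorem remains true when $\chi_K$ and $|K|$ are replaced by $f$ and $\int f$, for any log-concave $f$ with $0<\int f<\infty$. Take $U,U'$ with density $f/\int f$. Such a density is bounded by $Ae^{-B|x|}$ for some $A,B>0$, so $Z$ is integrable and $\langle U,\xi\rangle$ has a bounded density for $\xi\neq0$. The rest of Section 3 is unchanged.

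**The theorems of Berck and Busemann.** Let $Z$ be uniform on an origin-symmetric convex body $M$. Berck's theorem states that

$$
N_q(\xi)=\big(\mathbb E|\langle Z,\xi\rangle|^q\big)^{1/q}
$$

is a norm for $q>-1$, $q\ne0$. For $q\ge1$ this is Minkowski's inequality. The remaining cases, and Busemann's theorem, follow from the Lemma.

* For $-1<q<0$, integrate (1) against $|q|t^{q-1}dt$. This gives (3) for $N_q$, with $p=-q$.
* For $0<q<1$, pass to complementary events in (1) and integrate against $qt^{q-1}dt$. By the concavity of $s\mapsto s^q$,
$$
N_q(u+v)^q\le\lambda\left(\frac{N_q(u)}\lambda\right)^q+\mu\left(\frac{N_q(v)}\mu\right)^q\le\big(N_q(u)+N_q(v)\big)^q .
$$
* Dividing (1) by $2t$ and letting $t\downarrow0$ gives (3), with $p=1$, for the function $\xi\mapsto|\xi|/\operatorname{vol}_{n-1}(M\cap\xi^\perp)$. This function is therefore a norm, which is Busemann's theorem.

## References

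1. K. Ball, *Logarithmically concave functions and sections of convex sets in $\mathbb R^n$*, Studia Math. 88 (1988), 69–84.
2. G. Berck, *Convexity of $L_p$-intersection bodies*, Adv. Math. 222 (2009), 920–936.
3. H. Busemann, *A theorem on convex bodies of the Brunn–Minkowski type*, Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 27–31.
4. D. Cordero-Erausquin, M. Fradelizi, G. Paouris and P. Pivovarov, *Volume of the polar of random sets and shadow systems*, Math. Ann. 362 (2015), 1305–1325.
5. R. J. Gardner and A. Giannopoulos, *$p$-cross-section bodies*, Indiana Univ. Math. J. 48 (1999), 593–613.
6. R. J. Gardner and G. Zhang, *Affine inequalities and radial mean bodies*, Amer. J. Math. 120 (1998), 505–528.
7. A. Koldobsky, *Fourier Analysis in Convex Geometry*, American Mathematical Society, Providence, RI, 2005.
8. D. Langharst, *Convexity of radial mean bodies via an extension of Ball's bodies*, arXiv:2603.14134 (2026).
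9. D. Langharst, A. Manui and A. Zvavitch, *On the Fourier mean bodies of a convex body*, arXiv:2601.20117 (2026).
10. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.
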